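\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for the Decremental Maximum Eigenvector:\\ Lazy Power Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of maintaining a $(1-\eps)$-approximate maximum eigenvector of an $n\times n$ positive semi-definite matrix under updates $A\gets A-vv^\top$. Let $N$ count the non-zeros in the initial matrix and in all updates, and let $\kappa$ be the factor by which the maximum eigenvalue falls. Against an oblivious adversary, we achieve expected total time
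\[
O\Big(N\cdot\frac{\log(n/\eps)}{\eps}\cdot\Big(1+\frac{\log\kappa}{\eps}\Big)\Big).
\]
This lowers the overhead $\eps^{-4}\log^9 n$ of Adil and Saranurak to $\eps^{-2}\log n$. Our number of matrix-vector products is optimal up to a constant factor whenever $1/\eps$ and $\log\kappa$ are at most a small power of $n$. For bounded $\kappa$, the running time itself is optimal among algorithms that store their answer explicitly.

Against an adaptive adversary, for small constant $\eps$ and bounded $\kappa$, we show that the optimal total time of such algorithms is $N^{3/2}$ up to logarithmic factors. All our lower bounds are unconditional.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The top eigenvector of a matrix is a basic object in principal component analysis, spectral graph algorithms and semi-definite programming, and the matrix often changes while it is being used. Classical work describes exactly how one rank-one update changes an eigendecomposition \cite{Gol73,BNS78}. Data structures for the matrix inverse handle long update sequences, but spend polynomial time even on a change to one entry \cite{San04,BNS19}.

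Adil and Saranurak \cite{AS25} obtained polylogarithmic time per non-zero for updates that can only decrease the matrix. Their algorithm keeps $O(\log n)$ outputs of the power method and recomputes them once all have become poor. For $\eps>1/n$ and an oblivious adversary, their total time is
\begin{equation}\label{eq:AS}
O\big(N\,\eps^{-4}\log^3 n\,\log^6(n/\eps)\,\log\kappa\big)
\end{equation}
with probability $1-1/n$, where $N$ and $\kappa$ are defined below and $\log\kappa$ is read as at least $1$. We know of no later improvement. They ask whether the logarithmic factors can be reduced, and whether every algorithm must be slow against an adaptive adversary. Both are parts of one question:
\begin{center}
\emph{What is the exact cost of maintaining a maximum eigenvector under decreasing updates?}
\end{center}

\begin{problem}[\cite{AS25}]\label{prob:main}
The input consists of $\eps\in(0,1)$, an $n\times n$ matrix $A_0\succeq0$, and vectors $v_1,\dots,v_T$ that arrive one at a time. Each matrix $A_t=A_{t-1}-v_tv_t^\top$ is promised to be positive semi-definite. At every time $t$, report a unit vector $w_t$ and a number $\lambda_t\le\lmax(A_t)$ such that both $w_t^\top A_tw_t$ and $\lambda_t$ are at least $(1-\eps)\lmax(A_t)$.
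\end{problem}

Throughout, we write
\[
N=\nnz(A_0)+\sum_{t=1}^T\nnz(v_t),\qquad
\kappa=\frac{\lmax(A_0)}{\lmax(A_T)},\qquad
J=1+\frac{\ln\kappa}{\eps}.
\]
Up to a constant factor, $J$ is the number of scales of relative width $\eps$ that the maximum eigenvalue passes through.

\subsection{Our Results}

Our main result is that each scale costs no more than a single run of the static power method, however many updates it contains.

\begin{theorem}\label{thm:main}
There is an algorithm for Problem~\ref{prob:main} that, against an oblivious adversary, is correct at all times with probability at least $1-1/n$. In expectation, it makes $O(J\log(n/\eps)/\eps)$ matrix-vector products and takes total time
\[
O\Big(\frac{J\log(n/\eps)}{\eps}\cdot N\Big).
\]
For every $r\ge1$, both bounds hold with probability $1-e^{-r}$ if $J$ is replaced by $J+r$.
\end{theorem}

This improves \eqref{eq:AS} by a factor of $\eps^{-2}\log^8n$ in expectation, and by at least $\eps^{-2}\log^7n$ with probability $1-1/n$.

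We prove matching lower bounds in two models. In the \emph{product model}, computation and reading the updates are free, but $A_0$ is accessible only through products $x\mapsto A_0x$. An \emph{explicit} algorithm has unrestricted access to the input, and reports $w_t$ by pointing to an array that holds a non-zero multiple of $w_t$. It may keep any number of disjoint arrays, initially zero, and it spends unit time to change an entry. Our algorithms and that of \cite{AS25} belong to both models.

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ for which the following holds. Let $n$ be large, $n^{-1/20}\le\eps\le\eps_0$ and $0\le\ln\kappa\le n^{1/20}$. Suppose an algorithm is correct at all times with probability $2/3$ on every fixed input of dimension at most $n$ and eigenvalue ratio at most $\kappa$. Then on some such input, with probability at least $1/2$:
\begin{enumerate}
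\item in the product model, it makes $\Omega(J\log n/\eps)$ products;
\item if it is explicit and $\kappa\le2$, it takes time $\Omega(NJ\log n/\eps)$, where $N=\Theta(n)$.
\end{enumerate}
\end{theorem}

For example, in this range of $\eps$, explicitly maintaining the eigenvector until the eigenvalue halves takes expected time $\Theta(N\log n/\eps^2)$.

\subsection{Separation between Oblivious and Adaptive Adversaries}

An adaptive adversary chooses each update after seeing the earlier answers. We show that Theorem~\ref{thm:main} cannot be extended to such an adversary, and we determine the exponent of $N$ that replaces it.

\begin{theorem}\label{thm:adaptive}
The following hold against an adaptive adversary.
\begin{enumerate}
\item There is an explicit algorithm that, with probability $1-1/n$, is correct at all times, makes $O(\sqrt{NJ}\,\eps^{-2}\log^{3/2}(N/\eps))$ products, and takes time $O(N^{3/2}\sqrt J\,\eps^{-2}\log^{3/2}(N/\eps))$.
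\item Let $\eps\le\eps_0$. Even when $\kappa=1$, an algorithm that is correct at all times with probability $2/3$ needs $\Omega(\sqrt N)$ products in the product model, and needs time $\Omega(N^{3/2})$ if it is explicit.
\end{enumerate}
\end{theorem}

The adaptive lower bound of \cite{AS25} assumes that certifying positive semi-definiteness is hard. It also applies only to outputs with very small components along the low eigenvectors. Ours needs neither assumption. Theirs, on the other hand, covers large $\eps$ and does not rely on the cost of writing the output.

Bernstein, Bhattacharya, Fischer, Kiss and Saranurak \cite{BBFKS25} separated the two adversaries for natural graph problems under fine-grained hypotheses. They also discuss the simple adversary that keeps deleting the reported solution, which is the one we use. Our time lower bounds count changes to the output, in the spirit of the bounds for explicitly maintained PageRank in \cite{JLMOS24}. The new ingredient is a sparse matrix on which short updates force a constant fraction of all coordinates to change.

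\paragraph{Organization.} Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:obl} proves Theorem~\ref{thm:main}, Section~\ref{sec:adap} gives the adaptive algorithm, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

As in \cite{AS25}, arithmetic is exact and Gaussian samples have unit cost. We assume that $n\ge2$, that $A_0$ has no zero row and that every $v_t$ is non-zero, so $N\ge n+T$. We also assume $A_T\ne0$; a zero matrix can only come last and is recognized from its trace.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\ip XY=\Tr X^\top Y$, and $\Pi_U$ for the orthogonal projection onto $U$. A \emph{Gaussian} vector or matrix has independent $N(0,1)$ entries.

A \emph{product} $A_tx=A_0x-\sum_{s\le t}v_s(v_s^\top x)$ takes $O(N)$ time and uses $A_0$ once. For a fixed $x$, the value $x^\top A_tx$ is kept up to date in $O(\nnz(v_t))$ time by subtracting $(v_t^\top x)^2$.

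The next three lemmas are standard and are proved in Appendix~\ref{app}.

\begin{lemma}[Estimating the Eigenvalue]\label{lem:est}
Let $A\succeq0$ be non-zero and $\delta,\eta\in(0,1/2]$. With $O(\log(n/\eta)/\delta)$ products one can compute $\mu$ such that $0<\mu\le\lmax(A)/(1-\delta/2)$ almost surely, and $\mu\ge\lmax(A)$ with probability at least $1-\eta$.
\end{lemma}

\begin{lemma}[Two Polynomials]\label{lem:poly}
Let $a,\eta\in(0,1)$ and let $p,q$ be positive integers.
\begin{enumerate}
\item The polynomial $f_{a,q}(z)=\Pr[\mathrm{Bin}(q,1-z)\le aq/2]$ maps $[0,1]$ into $[0,1]$. It is at least $1/2$ on $[1-a/4,1]$ and at most $e^{-aq/8}$ on $[0,1-a]$. Computing $f_{a,q}(B)x$ takes $O(q)$ products with $B$.
\item There is a polynomial $P$ with $|P(z)-z^p|\le\eta$ on $[0,1]$ such that, after $O(p)$ preprocessing, computing $P(B)x$ takes $O(\sqrt{p\log(2/\eta)})$ products with $B$.
\end{enumerate}
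In both cases the additional work is $O(n)$ per product.
\end{lemma}

\begin{lemma}[Gaussian Images]\label{lem:gauss}
Let $G$ be an $n\times8$ Gaussian matrix.
\begin{enumerate}
\item For every $F\ne0$ and $\eta>0$, $\Pr[\|FG\|_F^2\le\eta\|F\|_F^2]\le2\eta^4$.
\item If $\theta_0\le\dots\le\theta_m$ and $\|F_i-F_j\|_F^2\le|\theta_i-\theta_j|$ for all $i,j$, then
$\E\max_j\|(F_j-F_0)G\|_F^8=O((\theta_m-\theta_0)^4)$.
\end{enumerate}
\end{lemma}

An update rotates eigenvectors, so the top eigenspaces at different times need not be nested. We compare them through the following variant of the Powers--St{\o}rmer inequality \cite{PS70}.

\begin{lemma}\label{lem:trace}
Let $h:[0,1]\to[0,\infty)$ be convex and non-decreasing, and let $I\succeq A\succeq B\succeq0$. Then
\[
\|h(A)-h(B)\|_F^2\le\Tr h(A)^2-\Tr h(B)^2.
\]
\end{lemma}
\begin{proof}
Let $u_j$ be an orthonormal eigenbasis of $B$ with eigenvalues $\beta_j$. Jensen's inequality gives $u_j^\top h(A)u_j\ge h(u_j^\top Au_j)\ge h(\beta_j)$. Multiplying by $h(\beta_j)$ and summing, we get $\Tr h(A)h(B)\ge\Tr h(B)^2$. Now expand the square.
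\end{proof}

\section{Algorithm against an Oblivious Adversary}\label{sec:obl}

Let $\delta_0\le1/65$ be a sufficiently small absolute constant, and set
\[
\delta=\delta_0\eps,\qquad\ell=\ln(n/\delta),\qquad K=\lceil\ell/\delta\rceil.
\]
Following \cite{AS25}, we first solve a normalized threshold problem.

\begin{problem}[One Phase]\label{prob:phase}
A fixed sequence $I\succeq B_0\succeq\dots\succeq B_m\succeq0$ with $m\le n/\delta$ is revealed one matrix at a time. At index $i$, either report a unit vector $w$ with $w^\top B_iw>1-64\delta$ and move on, or give up. Index $i$ is \emph{live} if $\lmax(B_i)\ge1-\delta$. The goal is not to give up at a live index.
\end{problem}

Algorithm~\ref{alg} holds a matrix $X$ with at most eight columns. A column $x$ \emph{passes} at index $i$ if $x^\top B_ix>(1-64\delta)\|x\|^2$. The algorithm multiplies $X$ by the current matrix only when no column passes, and we call this a \emph{step}. Just before any step, therefore,
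\begin{equation}\label{eq:step}
\ip X{B_iX}\le(1-64\delta)\|X\|_F^2.
\end{equation}
The remaining parameters are
\[
f=f_{16\delta,K},\qquad p=\lceil(\ln K)/\delta\rceil,\qquad\rho=(1-\delta)^p,\qquad R=\lceil c_0\ln K\rceil,
\]
where $c_0$ is a large absolute constant. Note that $\rho\le1/K$ and $\ln(1/\rho)=O(\log K)$. Let $P$ be the polynomial of Lemma~\ref{lem:poly} that approximates $z^p$ within $\rho^2$. Applying it takes $O(\log K/\sqrt\delta)$ products.

\begin{algorithm}[ht]
\caption{One phase. The index $i$ is global and starts at $0$. The run stops if the input ends.}\label{alg}
\begin{algorithmic}[1]
\Procedure{Lazy}{$X,k$}
\Loop
\If{some column of $X$ passes at index $i$}
\State report the first such column, normalized, and set $i\gets i+1$
\ElsIf{$k>0$}
\State $X\gets B_iX$, \ $k\gets k-1$
\Else
\State \Return
\EndIf
\EndLoop
\EndProcedure
\Procedure{Phase}{}
\State \Call{Lazy}{$g,K$} for a Gaussian vector $g$ \label{line:first}
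\State $s\gets i$, \ $Z\gets f(B_s)G$ for an $n\times8$ Gaussian matrix $G$
\For{$r=1,\dots,R$}
\State \Call{Lazy}{$P(B_i)Z,\lceil1/\delta\rceil$} \label{line:second}
\EndFor
\State give up
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof Overview}

The algorithm has a fixed budget, so the only question is whether the budget lasts long enough.

\begin{lemma}[Key Lemma]\label{lem:key}
\textsc{Phase} always makes $O(K)$ products. It gives up at a live index with probability at most $1/4$.
\end{lemma}

The proof has three parts. The first shows that a single vector suffices as long as there are many large eigenvalues. Every step shrinks the vector, whereas a product of decreasing matrices keeps many large singular values. The times of the steps depend on $g$, but with that many singular values we can afford a union bound over all possible times.

\begin{lemma}[Dimension Lemma]\label{lem:dim}
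With probability at least $0.9$, either Line~\ref{line:first} never returns, or $B_s$ has fewer than $K$ eigenvalues in $[1-16\delta,1]$.
\end{lemma}

After this point the filter $f$ removes all but about $K$ directions from $G$. Restarting from $Z$ then costs a factor $\log K$ where a restart from scratch would cost $\log n$. We pay for $Z$ only once, so we must show that the same $Z$ is good at all later times.

Call a non-zero matrix $Y$ a \emph{witness} for an interval of indices if, for every $i$ in the interval,
\begin{equation}\label{eq:witness}
\ip Y{B_iY}\ge(1-2\delta)\|Y\|_F^2\qquad\text{and}\qquad\|P(B_i)Z-Y\|_F\le\tfrac12\|Y\|_F.
\end{equation}

\begin{lemma}[Witness Lemma]\label{lem:witness}
Fix a live index $s$ such that $B_s$ has fewer than $K$ eigenvalues in $[1-16\delta,1]$. With probability at least $0.85$ over $G$, the live indices $i\ge s$ can be partitioned into at most $R$ intervals, each of which has a witness.
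\end{lemma}

Witnesses depend on the future, and the algorithm never computes them. The third part shows that each step nevertheless moves $X$ towards the current witness. This is the familiar mistake-bound argument for the perceptron and for online gradient descent \cite{Nov62,Zin03}.

Some other ingredients also have precedents. A union bound over the possible times of change is the computation-paths method of robust streaming \cite{BJWY22}. Applying a matrix function to a constant number of Gaussian vectors appears in online eigenvector learning \cite{AL17,CDST19}. The ordering of the $B_i$ matters: on general sequences, the related multiplicative update of Oja can have linear regret even against an oblivious adversary \cite{Zhe26}.

\subsection{Proof of Theorem~\ref{thm:main} assuming the Key Lemma}

\paragraph{Phases.} To start a phase at time $t_0$, compute $\mu$ for $A_{t_0}$ by Lemma~\ref{lem:est} with $\eta=n^{-6}$. Call $\mu$ \emph{valid} if $\mu\ge\lmax(A_{t_0})$. Let $t_{i+1}$ be the first time $t$ with $\Tr(A_{t_i}-A_t)\ge\delta\mu$, which is detected by summing the values $\|v_t\|^2$. Run \textsc{Phase} with fresh randomness on $B_i=A_{t_i}/\mu$. The vector $w$ reported at index $i$ is used for $t_i\le t<t_{i+1}$, together with $\lambda_t=w^\top A_tw$. If the phase gives up at index $i$, the next phase starts at time $t_i$.

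Suppose $\mu$ is valid. Then $B_0\preceq I$ and $\Tr B_0\le n$, so the last index is at most $n/\delta$. Since the adversary is oblivious, the $B_i$ are fixed once $t_0$ and $\mu$ are. Hence they form an instance of Problem~\ref{prob:phase}. The answers are correct, because for $t_i\le t<t_{i+1}$,
\[
w^\top A_tw\ge w^\top A_{t_i}w-\Tr(A_{t_i}-A_t)\ge(1-65\delta)\mu\ge(1-\eps)\lmax(A_t).
\]

\paragraph{Runtime.} Call a phase \emph{successful} if $\mu$ is valid and the phase does not give up at a live index. By Lemma~\ref{lem:key}, each phase is successful with probability at least $1/2$, whatever happened earlier. A successful phase either reaches the end of the input, or ends at a time $t$ with
\[
\lmax(A_t)<(1-\delta)\mu\le(1-\delta/2)\lmax(A_{t_0}).
\]
So there are at most $1+2\ln\kappa/\delta=O(J)$ successful phases. The number of phases is thus dominated by the number of fair coin tosses needed to see $O(J)$ heads. This is $O(J)$ in expectation and $O(J+r)$ with probability $1-e^{-r}$.

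Each phase makes $O(K)$ products, whether or not $\mu$ is valid. A column that fails cannot pass again until $X$ changes, so the output is rewritten at most eight times per change of $X$. A phase therefore costs $O(KN)$ time. Tracking the quadratic forms of the columns adds $O(N)$ over the whole run.

\paragraph{Correctness.} It remains to make all estimates valid with probability $1-1/n$. This needs a small modification for extremely long inputs. Once the number of completed phases and the current time both exceed $n^3$, we store $A_t$ entry by entry. That takes $n$ products and $O(nN)$ time overall, which is within the bounds charged to the earlier phases. From then on we use $\mu=(\Tr A_t^k)^{1/k}$ with $k=\lceil2\ln n/\delta\rceil$. This value always lies in $[\lmax(A_t),\lmax(A_t)/(1-\delta/2)]$, and it costs $O(kn^3)=O(KN)$ time.

At most two phases start at any one time in expectation, since a successful phase advances time or ends the input. So the expected number of calls to Lemma~\ref{lem:est} is at most $3(n^3+1)\le4n^3$. The probability that some call fails is at most $4n^3\cdot n^{-6}\le1/n$. \qed

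\subsection{Proof of the Key Lemma~\ref{lem:key}}

The number of products, including those that initialize the tests after each change of $X$, is
\[
O\Big(K+\log K\cdot\Big(\frac{\log K}{\sqrt\delta}+\frac1\delta\Big)\Big)=O(K).
\]
Here we used $\log^2K=O(\sqrt K)$, $1/\sqrt\delta\le\sqrt K$ and $\log K=O(\ell)$.

The live indices form a prefix, so there is nothing more to prove unless Line~\ref{line:first} returns at a live index $s$. The matrix $G$ is independent of $s$. Outside an event of probability $1/4$, we may therefore use the conclusions of Lemmas~\ref{lem:dim} and~\ref{lem:witness}.

We claim that a call in Line~\ref{line:second} that starts in one of the intervals does not return in the same interval. Let $Y$ be the witness of that interval. Initially $\|X-Y\|_F\le\|Y\|_F/2$. Suppose this holds before a step at an index $i$ of the interval, and put $L=I-B_i$. Then $\|X\|_F\ge\|Y\|_F/2$, so \eqref{eq:step} and \eqref{eq:witness} give
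\[
\ip X{LX}\ge16\delta\|Y\|_F^2,\qquad\ip Y{LY}\le2\delta\|Y\|_F^2.
\]
Since $0\preceq L\preceq I$, we have $\|LX\|_F^2\le\ip X{LX}$ and $2\ip Y{LX}\le\frac12\ip X{LX}+2\ip Y{LY}$. Hence
\begin{align*}
\|B_iX-Y\|_F^2&=\|X-Y\|_F^2-2\ip X{LX}+2\ip Y{LX}+\|LX\|_F^2\\
&\le\|X-Y\|_F^2-\tfrac12\ip X{LX}+2\ip Y{LY}\\
&\le\|X-Y\|_F^2-4\delta\|Y\|_F^2.
\end{align*}
So the invariant persists, and the call makes at most $1/(16\delta)$ steps within the interval. This is less than its budget, which proves the claim. There are at most $R$ intervals, so the $R$-th call cannot return at a live index. \qed

\subsection{Proof of the Dimension Lemma~\ref{lem:dim}}

We bound the singular values of a product of decreasing matrices by running it backwards in time.

\begin{lemma}\label{lem:product}
Let $C_1\succeq\dots\succeq C_k\succeq0$, and suppose that $C_k$ has at least $d$ eigenvalues that are at least $\theta>0$. Then $C_k\cdots C_1$ has at least $d$ singular values that are at least $\theta^k$.
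\end{lemma}
\begin{proof}
Suppose $x^\top(C_j-\theta I)x\ge0$, and let $x'=C_jx$. Cauchy--Schwarz gives $\|x'\|\ge\theta\|x\|$. Since $z^2(z-\theta)\ge\theta^2(z-\theta)$ for all $z\ge0$, we also have
\[
x'^\top(C_j-\theta I)x'\ge\theta^2\,x^\top(C_j-\theta I)x\ge0.
\]
If $j>1$, it follows that $x'^\top(C_{j-1}-\theta I)x'\ge0$. By induction, $\|C_1\cdots C_ku\|\ge\theta^k\|u\|$ for every $u$ in the span of the top $d$ eigenvectors of $C_k$. Finally, $C_1\cdots C_k$ is the transpose of $C_k\cdots C_1$.
\end{proof}

Let $\theta=1-16\delta$. Then $1-64\delta\le\theta^4$ and $\theta^K\le e^{-16\ell}\le1/(20n)$.

Fix indices $i_1\le\dots\le i_K$ such that $B_{i_K}$ has at least $K$ eigenvalues in $[\theta,1]$, and let $M=B_{i_K}\cdots B_{i_1}$. By Lemma~\ref{lem:product}, $\|Mg\|^2\ge\theta^{2K}\sum_{j=1}^K\gamma_j^2$, where the $\gamma_j$ are independent $N(0,1)$ variables. The inequality $\|Mg\|^2\le\theta^{3K}$ forces $|\gamma_j|\le e^{-8\ell}$ for every $j$, so it has probability at most $e^{-8\ell K}$. There are at most $(m+1)^K\le e^{2\ell K}$ choices of indices. Thus, with probability at least $0.95$,
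\begin{equation}\label{eq:allpaths}
\|Mg\|^2>\theta^{3K}\quad\text{for all these choices simultaneously.}
\end{equation}
By Markov's inequality, $\|g\|^2\le20n$ with probability at least $0.95$. Assume both events.

Suppose Line~\ref{line:first} returns. Then it has made steps at indices $i_1\le\dots\le i_K\le s$. At each step, $\|B_ix\|^2\le x^\top B_ix\le\theta^4\|x\|^2$ by \eqref{eq:step}. The corresponding product therefore satisfies $\|Mg\|^2\le20n\,\theta^{4K}\le\theta^{3K}$. By \eqref{eq:allpaths}, $B_{i_K}$ has fewer than $K$ eigenvalues in $[\theta,1]$. The same holds for $B_s\preceq B_{i_K}$. \qed

\subsection{Proof of the Witness Lemma~\ref{lem:witness}}

All indices in this proof are live and at least $s$.

\paragraph{The potential.} Let $h(z)=\max\{z^p-\rho^2,0\}$. On $[0,1]$ this function is convex and non-decreasing, vanishes for $z\le1-2\delta$, and is within $2\rho^2$ of $P$. Define
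\[
\Phi_i=\Tr h(B_i)^2,\qquad F_i=h(B_i)f(B_s),\qquad Y_i=F_iG=h(B_i)Z.
\]
The columns of $Y_i$ lie in the range of $h(B_i)$, so
\begin{equation}\label{eq:Ygood}
\ip{Y_i}{B_iY_i}\ge(1-2\delta)\|Y_i\|_F^2.
\end{equation}
By Lemma~\ref{lem:trace} and $\|f(B_s)\|\le1$,
\begin{equation}\label{eq:incr}
\|F_i-F_j\|_F^2\le\Phi_i-\Phi_j\qquad\text{for }i\le j.
\end{equation}

Let $u$ be a unit eigenvector of $B_i$ with eigenvalue at least $1-2\delta$. Then $u^\top(I-B_s)u\le2\delta$. By Markov's inequality, at least half of the squared norm of $u$ lies on eigenvalues of $B_s$ in $[1-4\delta,1]$, where $f\ge1/2$. So $\|f(B_s)u\|^2\ge1/8$. Evaluating $\|F_i^\top\|_F^2$ in an eigenbasis of $B_i$ now gives
\begin{equation}\label{eq:Fnorm}
\|F_i\|_F^2\ge\Phi_i/8.
\end{equation}

We have $\Phi_s\le K$ by hypothesis, and $\Phi_i\ge(\rho-\rho^2)^2\ge\rho^2/4$ because $i$ is live. Hence the numbers $\tau_i=\ln(\Phi_s/\Phi_i)$ are non-decreasing and lie in $[0,\Lambda)$, where $\Lambda=\lceil\ln(5K/\rho^2)\rceil=O(\log K)$. They do not depend on $G$.

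\paragraph{Good dyadic intervals.} Consider a half-open dyadic interval $Q\subseteq[0,\Lambda)$ of length $2^{-k}$, where $k\ge0$. Its \emph{block} is the set of indices $j$ with $\tau_j\in Q$. If the block is non-empty and has first index $i$, put $\eta_Q=2^{-k/4}\sqrt{\Phi_i}$. Call $Q$ \emph{good} if its block is empty, or if
\[
\|Y_i\|_F\ge\eta_Q\qquad\text{and}\qquad\|Y_j-Y_i\|_F\le\eta_Q/10\quad\text{for all $j$ in the block.}
\]
Otherwise $Q$ is \emph{bad}.

By \eqref{eq:Fnorm} and Lemma~\ref{lem:gauss}(1), the first condition fails with probability at most $2(8\cdot2^{-k/2})^4=O(4^{-k})$. Within the block, $\Phi_i-\Phi_j\le2^{-k}\Phi_i$. So \eqref{eq:incr} and Lemma~\ref{lem:gauss}(2), applied with $\theta_j=-\Phi_j$, give
\[
\E\max_j\|Y_j-Y_i\|_F^8=O(2^{-4k}\Phi_i^4)=O(4^{-k}\eta_Q^8).
\]
By Markov's inequality, the second condition also fails with probability $O(4^{-k})$.

The expected number of bad intervals of length $2^{-k}$ is therefore at most $c_1\Lambda2^{-k}$, for an absolute constant $c_1\ge1$. Let $k^*=\lceil\log_2(20c_1\Lambda)\rceil$. By Markov's inequality, each of the following events has probability at least $0.95$:
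\begin{enumerate}
\item there are at most $40c_1\Lambda$ bad intervals in total;
\item no interval of length $2^{-k^*}$ is bad;
\item $\|Z\|_F^2\le160K$.
\end{enumerate}
For the third, note that $f\le e^{-2\ell}\le1/n$ on $[0,1-16\delta]$, so $\E\|Z\|_F^2=8\|f(B_s)\|_F^2\le8K$. Assume that all three events hold.

\paragraph{The witnesses.} Start with the $\Lambda$ unit intervals and repeatedly halve any bad one. This partitions $[0,\Lambda)$ into at most $(1+40c_1)\Lambda$ good intervals, which is at most $R$ if $c_0$ is large enough. Each has length at least $2^{-k^*}$. For each of them with a non-empty block,
\[
\eta_Q\ge\tfrac12\rho\,(40c_1\Lambda)^{-1/4}.
\]
On the other hand, every index $j$ satisfies
\[
\|P(B_j)Z-Y_j\|_F\le2\rho^2\sqrt{160K}\le26\rho/\sqrt K.
\]
Since $\Lambda=O(\log K)$ and $K\ge1/\delta_0$, this is at most $\eta_Q/10$ when $\delta_0$ is small enough.

Let $e$ be the last index of the block of $Q$, and take $Y=Y_e$. Then $\|Y\|_F\ge0.9\eta_Q$, and $\|P(B_j)Z-Y\|_F\le0.3\eta_Q$ for every $j$ in the block. This gives the second condition in \eqref{eq:witness}. The first follows from \eqref{eq:Ygood} and $B_j\succeq B_e$. The non-empty blocks are the required intervals. \qed

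\section{Algorithm against an Adaptive Adversary}\label{sec:adap}

We now prove the first part of Theorem~\ref{thm:adaptive}.

\paragraph{High-level idea.} If there are many large eigenvalues, a random vector from their eigenspace has small coordinates. The adversary must then spend many non-zeros to spoil it. If there are few, a potential argument shows that a top eigenvector can be spoiled only a few times. We keep one vector for each case.

\paragraph{The algorithm.} Let $\delta=\eps/65$ and $\ell_t=\ln((n+t)/\delta)$. A \emph{rebuild} at time $t$ uses fresh randomness. It computes $\mu$ by Lemma~\ref{lem:est} with $\eta=(n+t)^{-3}/9$, and sets $B=A_t/\mu$. It then draws a Gaussian vector $g$ and lets $x$ and $y$ be the normalizations of $f_{2\delta,q}(B)g$ and $f_{20\delta,q}(B)g$. Here $q=\lceil c\,\ell_t/\delta\rceil$ for a large constant $c$.

We rebuild at time $0$, and after any update that leaves both $x^\top A_tx$ and $y^\top A_ty$ below $(1-64\delta)\mu$. We report $x$ while it meets this threshold and $y$ afterwards, along with the value of the quadratic form.

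\begin{lemma}\label{lem:rebuild}
With probability at least $1-1/n$, every rebuild has the following properties.
\begin{enumerate}
\item $1-\delta/2\le\lmax(B)\le1$.
\item The component of $x$ on eigenvalues of $B$ below $1-2\delta$ has norm at most $\sqrt\delta$. So does the component of $y$ on eigenvalues below $1-20\delta$.
\item $\|y\|_\infty^2=O(\ell_t/d)$, where $d$ is the number of eigenvalues of $B$ in $[1-5\delta,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the history before a rebuild at time $t$. Each probabilistic estimate below fails with probability at most $\eta$. The first property is Lemma~\ref{lem:est}.

Let $a\in\{2\delta,20\delta\}$ and let $u$ be a top unit eigenvector of $B$. We have $|u^\top g|\ge\eta$ and $\|g\|^2\le n/\eta$. Then $\|f_{a,q}(B)g\|\ge\eta/2$, while the component of $f_{a,q}(B)g$ below $1-a$ has norm at most $e^{-aq/8}\sqrt{n/\eta}$. This gives the second property for large $c$.

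The third property is trivial if $d<16\ln(1/\eta)$, since $\|y\|_\infty\le1$. Otherwise, the bound $\Pr[\chi_d^2\le d/2]\le e^{-d/16}$ gives $\|f_{20\delta,q}(B)g\|^2\ge d/8$. Each coordinate of $f_{20\delta,q}(B)g$ is a centered Gaussian of variance at most $1$, so all their squares are at most $2\ln(2n/\eta)$.

The total failure probability is at most $\sum_{t\ge0}(n+t)^{-3}\le1/n$.
\end{proof}

\paragraph{Analysis.} Assume the conclusion of Lemma~\ref{lem:rebuild}. Just after a rebuild, $x^\top Bx$ and $y^\top By$ are at least $1-21\delta$, so all answers are correct.

Group the rebuilds by the value of $\lfloor\log_{1-\delta}(\lmax(A_t)/\lmax(A_0))\rfloor$. There are $O(J)$ groups. Fix one, and rescale the input so that its rebuilds have $1-\delta<\lmax(A_t)\le1$. Then $|\mu-1|\le\delta$. For a parameter $D>0$, call a rebuild \emph{wide} if $A_t$ has at least $D$ eigenvalues in $[1-4\delta,1]$, and \emph{narrow} otherwise. Consider a rebuild of this group at time $t$, and suppose that the next rebuild is at time $t'$.

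\emph{Wide rebuilds.} Here $d\ge D$. Let $H$ be the union of the supports of $v_{t+1},\dots,v_{t'}$. The matrix $V=(A_t-A_{t'})/\mu$ satisfies $0\preceq V\preceq I$ and is supported on $H\times H$. Therefore
\[
43\delta\le y^\top Vy\le|H|\cdot\|y\|_\infty^2=O(|H|\ell_T/D).
\]
The sizes $|H|$ sum to at most $N$. So all groups together contain $O(N\ell_T/(\delta D))$ such rebuilds.

\emph{Narrow rebuilds.} Let $h(z)=\max\{z-1+4\delta,0\}$ and $\Phi_t=\Tr h(A_t)^2$, so that $\Phi_t\le16\delta^2D$. Let $x_0$ be the component of $x$ on eigenvalues of $B$ that are at least $1-2\delta$. The corresponding eigenvalues of $A_t$ are at least $1-3\delta$, so $x_0=h(A_t)z$ for some $z$ with $\|z\|\le1/\delta$.

Put $x'=h(A_{t'})z$, $\Delta=\|x_0-x'\|$ and $L=I-A_{t'}$. Then $x'^\top Lx'\le4\delta(1+\Delta)^2$. Because we rebuild at $t'$, we also have $x^\top Lx\ge1-(1-64\delta)(1+\delta)\ge49\delta$. Thus
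\[
7\sqrt\delta\le\|L^{1/2}x\|\le\|x-x_0\|+\Delta+2\sqrt\delta(1+\Delta)\le3\sqrt\delta+2\Delta,
\]
so $\Delta\ge2\sqrt\delta$. Lemma~\ref{lem:trace} now gives $\Phi_t-\Phi_{t'}\ge\Delta^2/\|z\|^2\ge4\delta^3$. The potential never increases, so the group contains at most $4D/\delta$ such rebuilds.

Choosing $D=\sqrt{N\ell_T/J}$ bounds the total number of rebuilds by $O(\sqrt{NJ\ell_T}/\delta)$. Each makes $O(\ell_T/\delta)$ products, and $\ell_T\le\ln(N/\delta)$. This proves the first part of Theorem~\ref{thm:adaptive}. \qed

\section{Lower Bounds}\label{sec:lower}

\paragraph{High-level idea.} The adversary updates a small \emph{core} matrix so that its approximate eigenvectors keep moving in new directions. The core is coupled to the other coordinates by an isometry $S$, which forces every answer to be close to a vector $(x,Sx/\phi)$ for a scalar $\phi$. If $S$ is random, each new direction costs a product. If $S$ makes many copies of $x$, each new direction costs $\Omega(n)$ writes.

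We use two known facts.

\begin{fact}[Kashin \cite{Kas77}]\label{fact:kashin}
There is a constant $\alpha\in(0,1)$ such that, for every even $M$, some subspace $\cU\subseteq\R^M$ of dimension $M/2$ satisfies $\|z\|_1\ge\alpha\sqrt M\|z\|$ for all $z\in\cU$.
\end{fact}

\begin{fact}[Johnson--Lindenstrauss for Subspaces; see \cite{DG03,BDDW08}]\label{fact:jl}
There is a constant $c>0$ with the following property. Let $V$ be a uniformly random $r$-dimensional subspace of a Euclidean space $U$, and let $W\subseteq U$ be a fixed subspace with $\dim W\le cr$. With probability at least $1-2e^{-cr}$, all $z\in W$ satisfy $\|\Pi_Vz\|\ge\frac12\sqrt{r/\dim U}\,\|z\|$.
\end{fact}

In this section $n$ is large, $M=2\lfloor\sqrt n/3\rfloor$, and $\cU$ is given by Fact~\ref{fact:kashin}. We assume $\eps\le\eps_0$, where $\eps_0$ is small compared with all other constants.

\subsection{The Hard Matrices}

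A \emph{core} is an $M\times M$ matrix $C\succeq0$ whose range lies in $\cU$ and which has $1/2\le\lmax(C)\le1$. For a matrix $S$ with $M$ orthonormal columns, define
\[
A(C)=\begin{pmatrix}I+C&S^\top\\S&I\end{pmatrix}.
\]
Its quadratic form at $(x,y)$ is $\|Sx+y\|^2+x^\top Cx$, so $A(C)\succeq0$. An update $u$ to the core is the update $(u,0)$ to $A(C)$.

\begin{lemma}\label{lem:gadget}
Let $\lambda=\lmax(C)$, and let $\phi\in[1,2]$ solve $\phi-1/\phi=\lambda$. Then $\lmax(A(C))=1+\phi$, and every correct answer $w=(x,y)$ satisfies
\[
\|y-Sx/\phi\|^2\le3\eps,\qquad x^\top(\lambda I-C)x\le3\eps,\qquad\|x\|\ge1/2.
\]
\end{lemma}
\begin{proof}
Expanding both sides shows that, for every $w=(x,y)$,
\[
(1+\phi)\|w\|^2-w^\top A(C)w=\phi\|y-Sx/\phi\|^2+x^\top(\lambda I-C)x.
\]
Both terms on the right are non-negative, and they vanish together for some $w\ne0$. This identifies the eigenvalue. For a correct answer their sum is at most $\eps(1+\phi)\le3\eps$. The last claim follows from $\|y\|\le\|x\|+\sqrt{3\eps}$ and $\|w\|=1$.
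\end{proof}

\paragraph{The product model.} Here $S$ is a uniformly random $M\times M$ orthogonal matrix, and the initial core is public. A product with $A_0$ can be simulated by one product with $S$ and one with $S^\top$. The \emph{known space} $W$ is spanned by the vectors given to $S$ and the vectors returned by $S^\top$. Its dimension is at most twice the number of products. The next lemma is the usual rotation-invariance argument for this model; see, e.g., \cite{SER18}.

\begin{lemma}\label{lem:known}
Suppose the updates depend on $S$ only through the algorithm's answers. At any fixed time, the probability that $\dim W\le M/2$, the answer $(x,y)$ is correct, and $\dist(x,W)>7\sqrt\eps$ is $e^{-\Omega(M)}$.
\end{lemma}
\begin{proof}
Condition on the algorithm's random choices and on everything it has seen. By induction on the number of products, $S$ is determined on $W$ and is a uniformly random isometry from $W^\perp$ onto $(SW)^\perp$. Write $x=x_0+x_1$ with $x_0\in W$ and $x_1\in W^\perp$. Then $Sx_1$ is uniform on the sphere of radius $\|x_1\|$ in a space of dimension at least $M/2$. By Lemma~\ref{lem:gadget}, correctness places $Sx_1$ within $2\sqrt{3\eps}<\|x_1\|/2$ of the fixed point $\phi y-Sx_0$. Such points lie in a spherical cap of angular radius at most $\pi/6$, which has measure $e^{-\Omega(M)}$.
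\end{proof}

\paragraph{The explicit model.} Here $S$ is the $M^2\times M$ matrix that stacks $M$ copies of $I/\sqrt M$. Then $A(C)$ has dimension $M^2+M\le n$ and $\Theta(M^2)$ non-zeros. We will make at most $M$ updates, each with at most $M$ non-zeros, so $N=\Theta(M^2)=\Theta(n)$.

\begin{lemma}\label{lem:writes}
There is a constant $c_2$ with the following property. Suppose an explicit algorithm gives correct answers $(x_1,y_1),\dots,(x_k,y_k)$, in this order, and $\dist(x_j,\R x_i)>c_2\sqrt\eps$ whenever $i<j$. Then it takes time at least $k\alpha^2M^2/4$.
\end{lemma}
\begin{proof}
Let $H$ be any set of at most $\alpha^2M^2/4$ rows of $S$, and let $\bar H$ be its complement. For $z\in\cU$ we have $\|Sz\|_1\ge\alpha M\|z\|$ and $\|(Sz)_H\|_1\le\sqrt{|H|}\|z\|\le\alpha M\|z\|/2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:spread}
\|(Sz)_{\bar H}\|\ge\alpha\|z\|/2.
\end{equation}
Let $\phi_j$ be the value of $\phi$ at the $j$-th answer, and put $z_j=\Pi_{\cU}x_j/\phi_j$. The core vanishes on $\cU^\perp$, so Lemma~\ref{lem:gadget} gives
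\[
\|x_j-\phi_jz_j\|\le\sqrt{6\eps},\qquad\|y_j-Sz_j\|\le5\sqrt\eps,\qquad\|z_j\|\ge1/5.
\]
By \eqref{eq:spread}, $\|(y_j)_{\bar H}\|\ge\alpha/20$. In particular, $y_j$ has more than $\alpha^2M^2/4$ non-zeros.

Suppose $y_j=\sigma y_i$ on $\bar H$ for some $i<j$ and some scalar $\sigma$. Then $|\sigma|\le20/\alpha$, and \eqref{eq:spread} gives $\frac\alpha2\|z_j-\sigma z_i\|\le5(1+|\sigma|)\sqrt\eps$. Hence $\|x_j-(\sigma\phi_j/\phi_i)x_i\|=O(\sqrt\eps/\alpha^2)$, which is a contradiction if $c_2$ is large enough.

So the array that reports the $j$-th answer has received more than $\alpha^2M^2/4$ writes since it last reported one of the listed answers, or since the start if it never did. These writes are distinct for different $j$.
\end{proof}

\subsection{Oblivious Adversary: Proof of Theorem~\ref{thm:lower}}

\paragraph{The core sequence.} Let $\beta=\max\{10^4,100c_2^2\}\cdot\eps$, which we may assume is at most $1/10$. Set
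\[
k=1+\lfloor\min\{\ln\kappa,1/2\}/\beta\rfloor,\qquad d=\lfloor\eps\sqrt n\rfloor.
\]
Since $kd\le M/2$, we can choose mutually orthogonal $d$-dimensional subspaces $U_0,\dots,U_{k-1}$ of $\cU$. The initial core is $\sum_i(1-i\beta)\Pi_{U_i}$.

We process the \emph{levels} $i=0,\dots,k-1$ in order. At level $i$, to \emph{delete} a subspace of $U_i$ means to send an orthonormal basis of it, scaled by $\sqrt{1-i\beta}$, as updates. Start with $U=U_i$. While $\dim U\ge\sqrt d$, perform a \emph{round}: delete a uniformly random subspace $V\subseteq U$ of dimension $\lceil\beta\dim U\rceil$, and replace $U$ by $U\cap V^\perp$. Then delete what is left of $U$, unless this is the last level. The whole sequence is drawn in advance.

Our assumptions give $\beta\sqrt d\ge n^{7/40}$. Each round thus removes between a $\beta$ and a $2\beta$ fraction of the dimension of $U$, and each level has $\Theta(\log n/\eps)$ rounds. Since $\phi$ is $1$-Lipschitz as a function of $\lambda$, the maximum eigenvalue of $A(C)$ falls by a factor of at most $1+(k-1)\beta/2\le\kappa$.

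\begin{lemma}\label{lem:round}
Let $W\subseteq\R^M$ be a subspace of dimension at most $n^{1/6}$ that is determined before a round. With probability at least $1-1/n$, every correct answer at the end of the round has $\dist(x,W)>\sqrt\beta/10$.
\end{lemma}
\begin{proof}
Let $U$ be the current subspace before the round and $V$ the deleted one. After the round, $\lmax(C)I-C\succeq\frac12\Pi_V+\beta(I-\Pi_U)$. Lemma~\ref{lem:gadget} gives $\|\Pi_Vx\|\le\sqrt{6\eps}$ and $\|\Pi_Ux\|^2\ge1/4-3\eps/\beta\ge0.4^2$.

Apply Fact~\ref{fact:jl} to $\Pi_UW$, noting that $n^{1/6}=o(\dim V)$. With probability at least $1-1/n$, all $z\in W$ satisfy $\|\Pi_Vz\|\ge\frac12\sqrt\beta\,\|\Pi_Uz\|$. If some $z\in W$ had $\|x-z\|\le\sqrt\beta/10$, then $\|\Pi_Uz\|\ge0.3$ and
\[
0.15\sqrt\beta\le\|\Pi_Vz\|\le\sqrt{6\eps}+0.1\sqrt\beta\le0.125\sqrt\beta,
\]
which is impossible.
\end{proof}

\paragraph{Running time.} For $\kappa\le2$ we have $k=\Theta(J)$, so there are $\Theta(J\log n/\eps)=o(n^{1/6})$ rounds. In each round, let $W$ be spanned by the $x$-parts of the answers given at the ends of the earlier rounds. With probability $2/3-o(1)$, the algorithm is correct and the conclusion of Lemma~\ref{lem:round} holds in every round. Since $\sqrt\beta/10\ge c_2\sqrt\eps$, Lemma~\ref{lem:writes} then gives time $\Omega(NJ\log n/\eps)$.

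\paragraph{Products.} Let $q=\max\{1,\lfloor\log_4\kappa\rfloor\}$. Take the direct sum of $q$ independent copies of the instance with random $S$, and scale the matrix of copy $j$ by $4^{-j}$ for $0\le j<q$. Run the copies in order. When a copy other than the last is finished, reduce it to zero using its eigendecomposition. These updates reveal nothing about later copies. The dimension is $2Mq\le n$, and the eigenvalue ratio is at most $\kappa$.

While copy $j$ is in one of its rounds, its maximum eigenvalue is at least $2\cdot4^{-j}$, and the eigenvalues of all other copies are at most $3\cdot4^{-j-1}$. So a correct answer, restricted to copy $j$ and normalized, is correct for that copy.

The total number of rounds is
\[
R^*=\Theta(qk\log n/\eps)=\Theta(J\log n/\eps)=O(n^{3/20}\log n).
\]
As long as at most $R^*$ products have been made, the known space $W$ of the current copy has dimension at most $2R^*\le n^{1/6}$. During a round without a product, $W$ does not change. Since $\sqrt\beta/10>7\sqrt\eps$, Lemmas~\ref{lem:known} and~\ref{lem:round} show that the probability that a given round is of this kind and ends with a correct answer is at most $2/n$. An execution with fewer than $R^*$ products contains such a round. Hence the algorithm makes at least $R^*$ products with probability $2/3-o(1)$.

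In both models, averaging over the input distribution yields a fixed input. \qed

\subsection{Adaptive Adversary: Proof of Theorem~\ref{thm:adaptive}, Part 2}

The core is always a projection $\Pi_U$, and initially $U=\cU$. On seeing the $j$-th answer $(x_j,y_j)$, for $j=1,\dots,M/2-1$, the adversary sends $u_j=\Pi_Ux_j/\|\Pi_Ux_j\|$. It stops if an answer is wrong. The core never becomes zero, so $\kappa=1$. In both models $N=\Theta(M^2)$.

Suppose all answers are correct. The $u_j$ are orthonormal. By Lemma~\ref{lem:gadget}, $\|x_j-a_ju_j\|\le\sqrt{3\eps}$ for some $a_j\in[0.4,1]$. So $|x_i^\top x_j|=O(\sqrt\eps)$ for $i\ne j$, and $\dist(x_j,\R x_i)\ge1/4>c_2\sqrt\eps$. By Lemma~\ref{lem:writes}, an explicit algorithm takes time $\Omega(M^3)=\Omega(N^{3/2})$.

In the product model, suppose in addition that at most $M/16$ products are made. The final known space $W$ then has dimension at most $M/8$. By Lemma~\ref{lem:known}, outside an event of probability $Me^{-\Omega(M)}$, every $x_j$ is within $7\sqrt\eps$ of $W$. This gives $\|\Pi_Wu_j\|^2\ge1/2$ for every $j$, so $\dim W\ge(M/2-1)/2>M/8$, a contradiction. Thus the algorithm makes $\Omega(M)=\Omega(\sqrt N)$ products with probability $2/3-o(1)$. \qed

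\section{Conclusion and Open Problems}\label{sec:open}

\paragraph{Upper Bounds.} Theorem~\ref{thm:main} is tight in expectation. Its high-probability form has the same order when $J=\Omega(\log n)$, and loses at most a factor of $\log n$ otherwise. We do not know whether this loss can be avoided. We have also not analyzed the algorithms in finite precision.

\paragraph{Lower Bounds.} The factor $\log\kappa$ is necessary in the product model, but our time lower bound stops growing at constant $\kappa$. Can an algorithm that reads the entries of $A_0$ avoid this factor? It also remains open whether such an algorithm, with an implicit representation of $w_t$, can run in near-linear time against an adaptive adversary.

\paragraph{Dynamic SDPs.} By the reduction in \cite[Appendix A]{AS25}, our upper bounds carry over to covering semi-definite programs with identity cost and one constraint under restricting updates. Programs with several constraints, and the eigenvector problem under increasing updates, are not addressed here.

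\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $g$ be a uniformly random unit vector, $k=\lceil2\ln(\sqrt n/\eta)/\delta\rceil$, and $\mu=\|A^kg\|^{1/k}/(1-\delta/2)$. The upper bound on $\mu$ is immediate. If $u$ is a top unit eigenvector, then $|u^\top g|\ge\eta/\sqrt n\ge(1-\delta/2)^k$ with probability at least $1-\eta$. The lower bound follows from $\|A^kg\|\ge\lmax(A)^k|u^\top g|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
The two bounds on $f_{a,q}$ are Markov's inequality and the Chernoff bound $\Pr[\mathrm{Bin}(q,a)\le aq/2]\le e^{-aq/8}$. To evaluate it, let $r=\lfloor aq/2\rfloor$, $y_0=x$, and $y_j=By_{j-1}+\binom qj(I-B)^jx$. Then $f_{a,q}(B)x=B^{q-r}y_r$.

The second polynomial is taken from \cite{SV14}. Let $\xi$ be a sum of $p$ independent random signs, and let $T_j$ be the Chebyshev polynomials. Expanding $\cos^p\theta$ gives $z^p=\E\,T_{|\xi|}(z)$. Obtain $P$ by dropping the terms with $|\xi|>\sqrt{2p\ln(2/\eta)}$. Since $|T_j|\le1$ on $[0,1]$, Hoeffding's inequality bounds the error by $\eta$. The coefficients are binomial probabilities, and $P(B)x$ is evaluated by the three-term recurrence.
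\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
If $F$ has singular values $\sigma_j$, then $\|FG\|_F^2=\sum_j\sigma_j^2\xi_j$ for independent $\chi^2_8$ variables $\xi_j$. For the first part, normalize so that $\|F\|_F=1$. Then
\[
\E\exp\big(-\|FG\|_F^2/(2\eta)\big)=\prod_j(1+\sigma_j^2/\eta)^{-4}\le\eta^4,
\]
and Markov's inequality gives the bound $\sqrt e\,\eta^4\le2\eta^4$.

The second part is Kolmogorov's chaining argument. Minkowski's inequality, applied to the sum above, gives $\E\|FG\|_F^8=O(\|F\|_F^8)$ for every $F$. We may assume $\theta_0=0$ and $\theta_m=1$. Extend $\theta_j\mapsto F_j$ to a piecewise linear function $F(\theta)$. Splitting an interval at the first and last $\theta_j$ that it contains shows that $\|F(\theta)-F(\theta')\|_F\le3|\theta-\theta'|^{1/2}$. Define
\[
\Gamma_k=\max_{1\le j\le2^k}\big\|\big(F(j2^{-k})-F((j-1)2^{-k})\big)G\big\|_F.
\]
Then $\E\Gamma_k^8=O(2^k\cdot2^{-4k})$. By binary expansion and continuity, $\sup_\theta\|(F(\theta)-F(0))G\|_F\le\sum_{k\ge0}\Gamma_k$. The $L^8$ norm of this sum is $O(\sum_k2^{-3k/8})=O(1)$.
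\end{proof}

\end{document}
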